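\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\mathbb R^d}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Green function in a truncated cone]{Green function in a truncated cone: optimal conditions and the rate in the gambler's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a centred lattice random walk killed outside a cone in $\rd$ with exponent $p$, cut by a hyperplane at height $N$. Denisov and Wachtel found the local asymptotics of its Green function and harmonic measure for convex or smooth starlike cones, assuming $p+d$ moments. We prove them for all Lipschitz cones under the condition $\Pr(|X|>t)=o(t^{1-p-d})$, which is the best possible tail condition. This follows from an explicit criterion for the Green function asymptotics, which is necessary and sufficient when $d\le3$ or $p\ge d-1$.

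For the problem of three gamblers we prove the rate of convergence $N^{-4}$ conjectured by Diaconis and Ethier, and we compute its coefficient.
\end{abstract}

\maketitle

\section{Introduction}
Let $S(k)=S(0)+X(1)+\dots+X(k)$ be a random walk in $\rd$, $d\ge2$, whose increments are independent copies of a vector $X$ with zero mean and unit covariance matrix. We assume that the support of $X$ generates a lattice $R$, and denote its covolume by $c_R$. Fix a unit vector $e$ and write $n(z)=(z,e)$ and $\br z=1+|z|$. Let $\Gamma$ be a bounded connected Lipschitz domain in the hyperplane $\{n=1\}$ and put
\[
K=\{tz:t>0,\ z\in\Gamma\},\quad K_N=K\cap\{n<N\},\quad D=K_1,\quad \delta(y)=N-n(y).
\]
Let $\tau$ and $\sigma_N$ be the exit times from $K$ and $K_N$. We are interested in the law of $S(\sigma_N)$ and in the Green function
\[
G_N(x,y)=\sum_{k\ge0}\Pr_x(S(k)=y,\ \sigma_N>k),\qquad x,y\in K_N\cap R .
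\]

These objects describe the gambler's ruin with several players. Diaconis and Ethier \cite{DE}, using \cite{DHS}, showed that a player who owns all but two of $N$ units is the first of three to be ruined with probability of order $N^{-3}$. Four players are treated in \cite{OS}. Exact asymptotics are due to Denisov and Wachtel \cite{DW24}. They assumed that $K$ is convex, or starlike and $C^2$, and that $\E|X|^{p+d}<\infty$, where $p$ is the exponent of the cone. For fixed $x$ and $\delta(y)=o(N)$ they showed that $N^{p+d-1}G_N(x,y)$ factorises asymptotically into functions of $x$, of $\delta(y)$ and of $y/N$. Our aim is to find out for which walks this is true.

We first introduce the three factors. Let $u(z)=|z|^p\varphi_1(z/|z|)$ be the positive harmonic function in $K$ vanishing on $\partial K$, with $\varphi_1$ normalised in $L^2$ of the sphere. Since $\Gamma$ is bounded, $p>1$. Our standing assumption is
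\begin{equation}\label{M}
\E|X|^q<\infty\quad\text{for some $q$ with $q\ge p$ and $q>2$.}
\end{equation}
Under \eqref{M} a harmonic function $V\ge0$ for the walk killed at $\tau$ was constructed in \cite{DW15,DW19} for convex and for starlike $C^2$ cones. Proposition~\ref{prop} extends it to all our cones and gives $V(x)=u(x)+o(|x|^p)$. For $r>0$ and $S(0)=0$ put
\[
v(r)=-\E\,n(S(\tau_r)),\qquad \tau_r=\min\{k:r+n(S(k))\le0\}.
\]
This is a multiple of the renewal function of the descending ladder heights of $n(S(k))$. It satisfies $v(r)\ge r$, $v(r)\asymp1+r$ and $v(r)\sim r$ as $r\to\infty$. Finally, let $W$ be a Brownian motion, $\sigma$ its exit time from $D$, and $u^*(z)=|z|^{2-d-2p}u(z)$. Set
\[
M(z)=\frac{2}{2p+d-2}\bigl(u^*(z)-\E_zu^*(W_\sigma)\bigr),\qquad h(z)=\frac{M(z)}{1-n(z)},\qquad z\in D .
\]
Thus $M$ is the Martin kernel of $D$ with pole at the vertex. We shall see that $h$ extends continuously to $\overline D\setminus\{0\}$ and vanishes on $\partial K$. On $\Gamma$ it is the inward normal derivative of $M$, which is positive by Hopf's lemma. The relation under study is
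\begin{equation}\label{main}
G_N(x,y)=\frac{c_R\,v(\delta(y))}{N^{p+d-1}}\Bigl(V(x)h(y/N)+o(\br x^p)\Bigr),\qquad N\to\infty .
\end{equation}
We say that \eqref{main} \emph{holds on a cone} $\C$ if, for every $\varepsilon>0$, it holds uniformly in $x=o(N)$ and in $y\in K_N\cap\C$ with $|y|\ge\varepsilon N$.

The obstruction to \eqref{main} is a single jump from a neighbourhood of the vertex to a neighbourhood of $y$. To measure it, define
\[
m(r)=1+\int_0^r(1+s)^{1-p}ds,\qquad
\Psi(z)=\frac{\br{n(z)}\,m(n(z))}{\br z^{d}}\,\mathbf 1\{n(z)>0\}.
\]
Here $m(r)$ is of order $1$, $\log r$ or $r^{2-p}$ for $p>2$, $p=2$ or $p<2$ respectively. We say that (J) \emph{holds on a cone} $\C$ if
\begin{equation}\label{J}\tag{J}
J(y):=\E\bigl[\Psi(y-X);|X|>|y|/2\bigr]=o(|y|^{1-p-d}),\qquad |y|\to\infty,\ y\in\C .
\end{equation}
A closed subcone of an open cone is a closed cone contained in it, apart from the origin.

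\begin{theorem}\label{T1}
Assume \eqref{M}.
\begin{itemize}
\item[(a)] If \eqref{J} holds on an open cone containing $\overline K\setminus\{0\}$, then \eqref{main} holds on $K$.
\item[(b)] Suppose that $\E|X|^{d-1}<\infty$, which is automatic if $d\le3$ or $p\ge d-1$. Then \eqref{main} holds on every closed subcone of $K$ if and only if \eqref{J} holds on every closed subcone of $K$. The ``only if'' part needs no extra moment, and uses \eqref{main} only for $\delta(y)\le2$ and one $x$ with $V(x)>0$.
\item[(c)] Without any further assumption, uniformly in $x=o(N)$ and $1\le j\le N/2$,
\[
\sum_{\substack{y\in K_N\cap R\\ j-1<\delta(y)\le j}}\Bigl|G_N(x,y)-\frac{c_RV(x)v(\delta(y))h(y/N)}{N^{p+d-1}}\Bigr|=o\Bigl(\frac{j\br x^p}{N^p}\Bigr).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{C2}
If $\Pr(|X|>t)=o(t^{1-p-d})$, in particular if $\E|X|^{p+d-1}<\infty$, then the hypotheses of Theorem~\ref{T1}(a) are satisfied. Conversely, let $\varphi$ be non-increasing with $\limsup t^{p+d-1}\varphi(t)>0$. Then there is a walk satisfying \eqref{M} and $\Pr(|X|>t)\le\varphi(t)$ for large $t$, for which \eqref{main} fails at every $x$ with $V(x)>0$.
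\end{corollary}

\begin{theorem}\label{T3}
Under the hypotheses of Theorem~\ref{T1}(a), uniformly in $x=o(N)$ and in $y\in K\cap R$ with $n(y)\ge N$,
\[
\Pr_x(S(\sigma_N)=y)=\frac{c_R}{N^{p+d-1}}\Bigl(V(x)\,h\Bigl(\frac y{n(y)}\Bigr)\,\bar v(n(y)-N)+o(\br x^p)\Bigr),
\]
where $\bar v(s)=\E[v(n(X)-s);n(X)>s]$.
\end{theorem}

Compared with Theorems 1 and 2 of \cite{DW24}, the moment condition is now optimal, the cone is only Lipschitz, $x$ may grow, and in \eqref{main} the point $y$ may lie anywhere away from the vertex. Walks with regular tails need nothing beyond \eqref{M}: since $\sum_{|z|\le r}\Psi(z)\le Crm(r)$, condition \eqref{J} follows from $\Pr(X=y)=o(|y|^{-p-d}/m(|y|))$.

The closest related result is due to Duraj, Raschel, Tarrago and Wachtel \cite[Theorem 3]{DRTW}. For an untruncated convex cone and $y$ near a smooth part of its boundary, they obtain Green function asymptotics under $p+d-1+(2-p)^+$ moments or under a pointwise bound of the above type, and they discuss optimality by examples. A criterion in the spirit of \eqref{J} for the one-dimensional strong renewal theorem was found by Caravenna and Doney \cite{CD}. Starlike Lipschitz cones in which $u(z)\asymp|z|^{p-1}\dist(z,\partial K)$ are treated in \cite{DWr}. For bounded jumps in conical and Lipschitz domains see \cite{Va,MS}. We borrow the splitting at time $\eta N^2$ and the time reversal from \cite{DRTW,DW24}, and the use of strong approximation from \cite{DW15}.

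\begin{remark}
If $d\ge4$ and $\E|X|^{d-1}=\infty$, we do not have an exact criterion for a single cone, and (b) can then fail (Section~\ref{S4}). There is still an exact criterion for the family of all cones with given $e$ and $p$. Under \eqref{M}, relation \eqref{main} holds on all of them if and only if \eqref{J} holds on every closed subcone of $\{n>0\}$. This follows from (a) and the ``only if'' part of (b), since the circular cones with exponent $p$ cover this half-space.
\end{remark}

We now turn to three gamblers with capitals $A,B,C$ and $N=A+B+C$. At each step a uniformly chosen pair bets one unit on a fair coin. Let $P_{A,B,C}$ be the probability that the third player is ruined first and the second player next. Diaconis and Ethier conjectured that, away from the edges, it differs from its Brownian analogue by $O(N^{-4})$; see \cite[Conjecture 4.2]{DE} and the discussion in \cite{DW24}, where the bound $O(N^{-3})$ is obtained.

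Put $\omega=e^{i\pi/3}$, $(a,b,c)=(A,B,C)/N$ and $z=b+c\omega$, so that $z$ lies in the triangle $\mathcal T$ with vertices $0,1,\omega$. Let $\wp,\zeta_\Lambda,\sigma_\Lambda$ be the Weierstrass functions of the lattice $\Lambda=(1+\omega)\mathbb Z[\omega]$. Define
\begin{align*}
\phi(z)&=1-b-\frac3\pi\arg\sigma_\Lambda(z),\\
\psi(z)&=-\frac1{20\pi}\Im\Bigl[\Bigl(\bar z-\frac{3\sqrt3}{2\pi}\zeta_\Lambda(z)\Bigr)\wp(z)\wp'(z)-\frac{3\sqrt3}{\pi}\wp(z)^3\Bigr],
\end{align*}
where the argument is continuous on $\overline{\mathcal T}\setminus\{0\}$ and vanishes on $(0,1]$. We shall check that $\phi$ is the Brownian probability. Other formulas for the Brownian problem appear in \cite{Ha,Fe,DW24}.

\begin{theorem}\label{T4}
Uniformly in integers $A,B,C\ge1$,
\begin{equation}\label{exp}
P_{A,B,C}=\phi(z)+\frac{\psi(z)}{N^4}+O\Bigl(\frac{ABC(A+B)(A+C)}{N^3(B+C)^8}\Bigr).
\end{equation}
In particular, $P_{A,B,C}-\phi(z)=O((B+C)^{-4})$. The function $\psi$ is real-analytic and not identically zero, so the rate $N^{-4}$ is exact. Moreover, with $c_0=\Gamma(1/3)^9/(32\pi^4)$,
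\begin{equation}\label{one}
N^3P_{1,1,N-2}=2c_0+\frac{4\pi c_0^3}{5\sqrt3}\,\frac1{N^4}+O(N^{-6}).
\end{equation}
\end{theorem}

The limit $2c_0$ was predicted by S.~Lee (see \cite{DE}) and established in \cite{DW24}. The first two terms in \eqref{one} are $4.55979449996\ldots+17.1959\ldots N^{-4}$. For $N=300$ they give $4.55979450208$, which is the value computed in \cite[Table 4]{DE}.

Section~\ref{S2} collects estimates in untruncated cones. The statements above are proved in Sections \ref{S3}--\ref{S5}.

\section{Random walks in Lipschitz cones}\label{S2}
In Sections \ref{S2}--\ref{S4} the walk jumps at the times of a Poisson process of rate one, and is denoted by $S_t$. This changes neither Green functions nor exit distributions. A hat refers to the reversed walk, with increments $-X$. We write $p_t$ for the free transition function, $p^U_t$ for the one killed outside $U$, and $G_U=\int_0^\infty p_t^Udt$. The contribution to $p^U_t$ of paths with all jumps of size at most $\rho$ is denoted by $p^{U,\rho}_t$. We use freely the identity $p^U_t(x,y)=\widehat p^{\,U}_t(y,x)$, the local limit theorem, and the bound $p_t\le C(1+t)^{-d/2}$.

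Let $Y_t=\sup_{s\le t}|S_s-S_0|$ and $T_\rho=\inf\{t:Y_t\ge\rho\}$. By Doob's inequality, $\Pr(T_\rho\le t)\le dt/\rho^2$. If all jumps are at most $\rho$, a displacement $2l\rho$ requires $l$ successive exits from balls of radius $\rho$. This gives the Fuk--Nagaev type bound
\begin{equation}\label{FN}
\Pr(Y_t\ge2l\rho,\ \text{all jumps in $[0,t]$ are at most }\rho)\le(dt/\rho^2)^l .
\end{equation}
A larger jump occurs with probability at most $t\Pr(|X|>\rho)$. Integrating these tail bounds, we find that the family $(Y_t/\sqrt t)^p$, $t\ge1$, is uniformly integrable, and that
\begin{equation}\label{trunc}
\E(Y_t\wedge\rho)^{q+1}\le C\bigl(t^{(q+1)/2}+t\rho\,\epsilon(\rho)\bigr),\qquad \epsilon(\rho):=\rho^{-1}\E(|X|\wedge\rho)^{q+1}\to0 .
\end{equation}

In this section the starting point need not lie in $R$. The cone $K$ may also be an open half-space, in which case $p=1$ and $u$ is the distance to the boundary. We need two geometric facts. A ball of radius $r$ centred on $\partial K$ contains a ball of radius $cr$ outside $K$. In any ball of radius $r$, the points within distance $\rho\le r$ of $\partial K$ have volume at most $C\rho r^{d-1}$. Applying the first fact on dyadic scales, we get $\alpha_0>0$ such that
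\begin{equation}\label{bdry}
\Pr_z\bigl(\dist(W_s,K)\le\rho\text{ for all }s\le t\bigr)\le C(\rho/\sqrt t)^{\alpha_0}\quad\text{if }\dist(z,\partial K)\le\rho .
\end{equation}

Let $P_t$ and $Q_t$ be the semigroups of $S$ and $W$ killed outside $K$. Then $Q_tu=u$. Let $\varphi_j$ be the orthonormal Dirichlet eigenfunctions of the spherical section of $K$, with eigenvalues $\lambda_j$, and put $a_j=(\lambda_j+(d/2-1)^2)^{1/2}$. By \cite[Lemma 1]{BS}, the kernel of $Q_1$ is
\[
k_1(z,w)=\frac{e^{-(|z|^2+|w|^2)/2}}{(|z||w|)^{d/2-1}}\sum_jI_{a_j}(|z||w|)\,\varphi_j\Bigl(\frac z{|z|}\Bigr)\varphi_j\Bigl(\frac w{|w|}\Bigr).
\]
We have $a_1=p+d/2-1<a_2$, $\|\varphi_j\|_\infty\le C\lambda_j^{(d-1)/4}$, $\lambda_j\ge cj^{2/(d-1)}$ and $I_a(s)\le(s/2)^ae^s/\Gamma(a+1)$. Hence, for some $\beta>0$ and all $|z|\le1$,
\[
k_1(z,w)=u(z)\chi_1(w)+O\bigl(|z|^{p+\beta}e^{-|w|^2/4}\bigr),\qquad
\chi_t(w)=\frac{2u(w)e^{-|w|^2/2t}}{\Gamma(p+d/2)(2t)^{p+d/2}} .
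\]
For the half-space the constant in $\chi_t$ is adjusted to our normalisation of $u$. Note that $Q_s\chi_t=\chi_{t+s}$. Put $w_t(z)=(\sqrt t+|z|)^p$. By scaling, if $|f|\le w_t$ and $t/2\le s\le t$, then
\begin{equation}\label{heat}
|Q_sf(z)|\le C|z|^p,\qquad \Bigl|Q_sf(z)-u(z)\int\chi_sf\Bigr|\le C|z|^p\Bigl(1\wedge\frac{|z|}{\sqrt t}\Bigr)^{\beta}.
\end{equation}

\begin{proposition}\label{prop}
Assume \eqref{M}. The limit $V(x)=\lim_{t\to\infty}P_tu(x)$ exists, $P_tV=V$, and $|V(x)-u(x)|\le C\br x^{p-\gamma}$ for some $\gamma>0$. For all $x\in K$,
\begin{gather}
\Pr_x(\tau>t)\le C\br x^p(1+t)^{-p/2},\qquad \Pr_x(T_\rho\le\tau)\le C\br x^p\rho^{-p},\label{surv}\\
\Pr_x(T_\rho\le t\wedge\tau)\le C\br x^p\rho^{-p}\bigl(\sqrt t/\rho+\epsilon(\rho)\bigr),\qquad \br x^2\le t\le\rho^2.\label{fast}
\end{gather}
If $F$ is bounded and uniformly continuous, then, as $\br x^2/t\to0$,
\begin{equation}\label{law}
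t^{p/2}\,\E_x[F(S_t/\sqrt t);\tau>t]=V(x)\int\chi_1F+o(\br x^p).
\end{equation}
\end{proposition}

Whenever the discrete-time limit of \cite{DW15,DW19} exists, it equals $V$. By optional stopping, the function $V$ of the half-space $\{n>0\}$ is $v(n(x))$.

Fix a small $\alpha>0$. Let $\F_t$ be the class of functions $g$ on $K$ such that $|g|\le w_t$ and $|g(z)-g(z')|\le(|z-z'|/\sqrt t)^\alpha w_t(z)$ for $|z-z'|\le\sqrt t$.

\begin{lemma}\label{Lcomp}
\textup{(i)} If $|f|\le w_t$, then $Q_tf\in C\F_t$. In particular $u\in C\F_t$.

\textup{(ii)} There is $\gamma>0$ such that $|P_sg-Q_sg|\le Ct^{-\gamma}w_t$ for all $t\ge1$, $s\in[t,3t]$ and $g\in\F_t$.
\end{lemma}
\begin{proof}
(i) Take $t=1$ and $\rho=|z-z'|\le1$. If $\dist(z,\partial K)\le2\sqrt\rho$, then both values of $Q_1f$ are $O(\rho^{\alpha_0/4}w_1(z))$, by \eqref{bdry} and the Cauchy--Schwarz inequality. Otherwise the interior gradient estimate for the heat equation bounds their difference by $C\sqrt\rho\,w_1(z)$.

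(ii) Since $q>2$, there is $\gamma_0>0$ such that $S$ and $W$, started at the same point $z$, can be coupled with
\[
\Pr\Bigl(\sup_{s\le3t}|S_s-W_s|>\rho\Bigr)\le Ct^{-\gamma_0},\qquad \rho=t^{1/2-\gamma_0}.
\]
In discrete time this is the strong approximation of \cite{GZ}, see \cite[Lemma 17]{DW15}. The Poisson clock deviates by more than $t^{2/3}$ only with probability $O(t^{-1/3})$, which affects only the value of $\gamma_0$.

Suppose that the paths are $\rho$-close and that exactly one of them survives until time $s$. Then $W$ enters the $\rho$-neighbourhood of $\partial K$, and it stays within distance $\rho$ of $K$ until time $s$. Let $\Delta=\rho\sqrt t$. The probability that this happens with first entrance before $s-\Delta$ is at most $C(\rho/\sqrt\Delta)^{\alpha_0}$, by \eqref{bdry}. If the first entrance is later, then $\dist(W_s,\partial K)\le2t^{1/2-\gamma_0/4}$ outside an event of probability $Ct^{-\gamma_0/2}$. By the volume bound this has probability $O(t^{-\gamma_0/4})$.

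So there is an event $E$, with $\Pr(E)\le Ct^{-\gamma_1}$ for some $\gamma_1>0$, outside which the paths are $\rho$-close and either both survive or both die. The complement of $E$ contributes at most $Ct^{-\alpha\gamma_0}w_t(z)$ to $|P_sg-Q_sg|(z)$. It remains to bound $\E[w_t(S_s)+w_t(W_s);E]$. Paths with a jump larger than $\sqrt t$ contribute to the first term at most
\[
s\,\E[w_t(S_s+X);|X|>\sqrt t]\le Ct^{1-q/2}w_t(z),
\]
with $X$ independent of $S$. On the other paths all moments of $Y_s/\sqrt t$ are bounded, by \eqref{FN}. For these paths and for $W$, the Cauchy--Schwarz inequality gives the bound $Ct^{-\gamma_1/2}w_t(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\br x^2\le t_0<2\br x^2$, $t_k=2^kt_0$, $t=t_\ell$ and $\mu_k=P_{t_k}w_{t_k}(x)$. For $f\in\F_t$ put $f_k=Q_{t-t_k}f$. Then $f_k\in C\F_{t_k}$ for all $k\le\ell$. This is clear for $k=\ell$ and follows from Lemma~\ref{Lcomp}(i) for $k=\ell-1$. For smaller $k$, write $f_k=Q_{t_k}Q_{t-2t_k}f$ and use \eqref{heat} as well. Since $f_k=Q_{t_k}f_{k+1}$, Lemma~\ref{Lcomp}(ii) yields
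\begin{equation}\label{tel}
|P_{t_{k+1}}f_{k+1}(x)-P_{t_k}f_k(x)|=|P_{t_k}(P_{t_k}-Q_{t_k})f_{k+1}(x)|\le Ct_k^{-\gamma}\mu_k .
\end{equation}
Taking for $f$ a multiple of $w_t$, we get $\mu_\ell\le C\mu_0+C\sum_{k<\ell}t_k^{-\gamma}\mu_k$. As $\mu_0\le C\br x^p$, Gronwall's lemma gives
\[
P_tw_t(x)\le C\br x^p,\qquad t\ge\br x^2 .
\]
This implies the first bound in \eqref{surv}. Together with Lemma~\ref{Lcomp}(ii) for $g=u$, it shows that $|P_{t'}u(x)-P_tu(x)|\le Ct^{-\gamma}\br x^p$ for $t\ge\br x^2$ and $t'\in[2t,4t]$. Thus $V$ exists, and
\begin{equation}\label{Vrate}
|V(x)-P_tu(x)|\le Ct^{-\gamma}\br x^p,\qquad t\ge\br x^2 .
\end{equation}
With $t=\br x^2$, one more application of the lemma bounds $V-u$. The identity $P_tV=V$ follows by dominated convergence.

For \eqref{law} we may assume that $F$ is Lipschitz. Take $f=t^{p/2}F(\cdot/\sqrt t)$ and fix $j$. By \eqref{tel}, $|P_tf(x)-P_{t_j}f_j(x)|\le C2^{-j\gamma}\br x^p$. The variables $|S_{t_j}|^p/\br x^p$ are uniformly integrable, so \eqref{heat} gives
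\[
P_{t_j}f_j(x)=P_{t_j}u(x)\int\chi_1F+o(\br x^p),\qquad \ell\to\infty .
\]
Now use \eqref{Vrate} and let $j\to\infty$.

To prove \eqref{fast}, put $Z_0=Y_{t_0}$ and $Z_k=\mathbf 1\{\tau>t_{k-1}\}\sup_{t_{k-1}\le s\le t_k}|S_s-S_{t_{k-1}}|$. On $\{T_\rho\le t\wedge\tau\}$ we have $\sum_{k\le\ell}Z_k\wedge\rho\ge\rho$. By \eqref{trunc}, the first bound in \eqref{surv}, and the inequality $t_k\le\rho^2$,
\[
\E_x(Z_k\wedge\rho)^{q+1}\le C\br x^p\bigl(t_k^{(q+1-p)/2}+\rho^{q+1-p}\epsilon(\rho)\,t_k^{1-q/2}\bigr).
\]
Both terms are geometric in $k$, so the inequalities of Minkowski and Markov give \eqref{fast}. The second bound in \eqref{surv} is trivial for $\rho<\br x$. Otherwise it follows from \eqref{fast} and the first bound, with $t=\rho^2$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}
Write $p^N=p^{K_N}$ and $\Pi_N=\{n<N\}$. When Proposition~\ref{prop} is applied to a half-space, we place the origin at the projection of the starting point on the boundary. For the reversed walk in $\Pi_N$ started at $y$, the value of $V$ is $v(\delta(y))$. We shall often use the following consequences of \eqref{M} and \eqref{surv}:
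\begin{equation}\label{m}
\E_x[\tau\wedge r^2]\le C\br x^pm(r),\qquad m(r)\le C\br r^{q-p},\qquad m(r)\Pr(|X|>r)=o(r^{-p}).
\end{equation}

\subsection{Upper bounds}
In the next two lemmas $K$ may again be a half-space.

\begin{lemma}\label{Lup}
Let $\Pi$ be an open half-space with normal $\pm e$, and let $U=K\cap\Pi$ and $\delta_\Pi(y)=\dist(y,\partial\Pi)$. There is a constant $L$ such that, for all $t>0$,
\begin{align}
p^U_t(x,y)&\le C\br x^p\br{\delta_\Pi(y)}(1+t)^{-(p+d+1)/2},\label{up1}\\
p^{U,\rho}_t(x,y)&\le C\br x^p\br{\delta_\Pi(y)}\rho^{-(p+d+1)}\qquad\text{if }\rho\ge1,\ |y-x|\ge L\rho .\label{up2}
\end{align}
\end{lemma}
\begin{proof}
Cut $[0,t]$ into four equal parts. By \eqref{surv}, survival in $K$ during the first part gives the factor $C\br x^p(1+t)^{-p/2}$. Survival of the reversed walk in $\Pi$ during the last part gives $C\br{\delta_\Pi(y)}(1+t)^{-1/2}$. In the middle parts we drop the killing, and either of them supplies the factor $C(1+t)^{-d/2}$. This proves \eqref{up1}.

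For \eqref{up2} we may therefore assume that $1+t\le\rho^2$. Take an integer $l\ge(p+d+1)/2$ and $L=8(l+1)$. In one of the parts the displacement is at least $2(l+1)\rho$. If it is a middle part, \eqref{FN} gives the extra factor $C(t/\rho^2)^l$, and the other middle part supplies the local bound. If it is the first part, then $T_\rho\le\tau$, and $l$ further exits from balls of radius $\rho$ follow. By \eqref{surv} this has probability at most $C\br x^p\rho^{-p}(t/\rho^2)^l$. The last part is symmetric. In each case we gain the factor $C(t/\rho^2)^l$ in \eqref{up1}.
\end{proof}

Under \eqref{M} alone the Green function need not obey the Brownian pointwise bound. It does obey a mixture of translates of that bound. For $\lambda>0$ write $f\preceq\lambda\cdot g$ if $f\le\nu*g$ for some measure $\nu$ on $\rd$ of mass at most $C\lambda$.

\begin{lemma}\label{Ldom}
Let $K\subset\{n>0\}$ and $g_K(z)=\br{n(z)}\br z^{1-d-p}\mathbf 1_K(z)$. Then $G_K(x,\cdot)\preceq\br x^p\cdot g_K$.
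\end{lemma}
\begin{proof}
Put $r=\sqrt{1+t}$. We first claim that
\begin{equation}\label{smooth}
p_s(0,\cdot)\preceq r^{p-2}\cdot g_K,\qquad t/3\le s\le t .
\end{equation}
Write $S=S'+S''$ with independent summands, where $S'$ collects the jumps from a fixed finite set generating $R$. Splitting time into halves, and combining the local bound with exponential tails, we get $\Pr(S'_s=z)\le Cr^{-d}e^{-c|z-\E S'_s|/r}$. Hence $p_s(0,\cdot)\preceq r^{-d}\cdot\mathbf 1_{B(0,r)}$. Since $g_K\ge cr^{2-d-p}$ on some ball of radius $r$, the claim follows.

By \eqref{smooth}, the times $t\le\br x^2$ contribute a mass $C\int_0^{\br x^2}r^{p-2}dt\le C\br x^p$.

Let $t>\br x^2$, and consider paths with a jump larger than $r$. Cut $[0,t]$ into thirds. If such a jump occurs in the first third, it precedes $\tau$, which has probability at most $\E_x[\tau\wedge t]\Pr(|X|>r)$. If it occurs in another third, we use survival in the first third and get the bound $C\br x^pr^{-p}\,t\Pr(|X|>r)$. Both quantities are at most $C\br x^pm(r)\Pr(|X|>r)$. In either case one of the last two thirds is still free, and we apply \eqref{smooth} to it. By \eqref{m}, the total mass is at most
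\[
C\br x^p\int_1^\infty r^{p-1}m(r)\Pr(|X|>r)\,dr\le C\br x^p .
\]

For the remaining paths apply Lemma~\ref{Lup} with $\Pi=\{n>0\}$, taking $\rho=|z-x|/L$ if this exceeds $r$. Since $|x|\le r$, we obtain $p^{K,r}_t(x,z)\le C\br x^p\br{n(z)}(r+|z|)^{-(p+d+1)}$. The integral of this over $t$ is at most $C\br x^pg_K(z)$.
\end{proof}

From now on $K$ is the cone of the Introduction. Let $g_+(z)=\br{n(z)}\br z^{-d}\mathbf 1\{n(z)>0\}$ be the function of Lemma~\ref{Ldom} for the half-space. For $E\subset\rd$ put
\[
\|E\|=\sup_{\zeta\in\rd}\E[\Psi(\zeta-X);X\in E].
\]

\begin{lemma}\label{Ljump}
\textup{(i)} For every $E\subset\rd$,
\[
\E\Bigl[\sum_zG_K(x,z)G_{\Pi_N}(z+X,y);X\in E\Bigr]\le C\br x^p\br{\delta(y)}\,\|E\| .
\]
\textup{(ii)} If \eqref{J} holds on an open cone and $\C$ is a closed subcone of it, then $\|\C\setminus B(0,\kappa N)\|=o(N^{1-p-d})$ for every $\kappa>0$.
\end{lemma}
\begin{proof}
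(i) Let $y^*=y+\delta(y)e$. By time reversal, $G_{\Pi_N}(w,y)=G_{\{n>0\}}(\delta(y)e,y^*-w)$. Applying Lemma~\ref{Ldom} to both factors, we see that it suffices to prove
\[
\sum_zg_K(z)g_+(\zeta-z)\le C\Psi(\zeta),
\]
where $z$ runs over any translate of $R$. Put $s=n(\zeta)$. A term is non-zero only if $z\in K$ and $n(z)<s$. Then $|z|\le C_1s$ and $g_K(z)\le\br z^{2-d-p}$. The terms with $|\zeta-z|\ge|\zeta|/2$ sum to at most
\[
C\br s\br\zeta^{-d}\sum_{|z|\le C_1s}\br z^{2-d-p}\le C\Psi(\zeta).
\]
The other terms exist only if $|\zeta|\le2C_1s$, and their sum is at most $C\br\zeta^{2-d-p}\br\zeta\le C\Psi(\zeta)$.

(ii) For $|z|\ge r$ we have $\Psi(z)\le C\br r^{1-d}m(r)$. By \eqref{m}, for all $\theta,\kappa>0$,
\begin{equation}\label{far}
\sup_\zeta\E[\Psi(\zeta-X);|X|\ge\kappa N,\ |\zeta-X|\ge\theta N]=o(N^{1-p-d}).
\end{equation}
Let $\theta/\kappa$ be small. If $X\in\C$, $|X|\ge\kappa N$ and $|\zeta-X|<\theta N$, then $\zeta$ lies in the open cone, $|\zeta|\ge\kappa N/2$ and $|X|>|\zeta|/2$. So the remaining part is at most $J(\zeta)=o(N^{1-p-d})$.
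\end{proof}

\subsection{Large times}
\begin{lemma}\label{Llarge}
For each $t>0$ there is a continuous function $h_t$ on $\overline D$, independent of the walk and vanishing on $\partial K$, such that uniformly in $x=o(N)$ and $y\in K_N$
\begin{equation}\label{llt}
p^N_{tN^2}(x,y)=\frac{c_Rv(\delta(y))}{N^{p+d+1}}\bigl(V(x)h_t(y/N)+o(\br x^p)\bigr).
\end{equation}
Moreover, $h=\int_0^\infty h_t\,dt$ and $h_t(b)\le C_\varepsilon(1+t)^{-(p+d+1)/2}$ for $|b|\ge\varepsilon$.
\end{lemma}
\begin{proof}
Let $k^D_s$ be the Dirichlet heat kernel of $D$, extended by zero. It is continuous. Brownian motion leaves $\overline D$ immediately after hitting $\partial D$, so Donsker's theorem applies to the killed processes.

\emph{Step 1.} For fixed $s>0$, uniformly in $z,w\in K_N\cap R$,
\[
N^dp^N_{sN^2}(z,w)-c_Rk^D_s(z/N,w/N)\to0 .
\]
We may assume that $z/N\to a$ and $w/N\to b$. The first term is at most a constant times the probability that the walk from $z$ survives time $sN^2/2$, and likewise for the reversed walk from $w$. So both terms vanish in the limit if $a$ or $b$ lies on $\partial D$. Otherwise remove the killing during the last $\eta N^2$ units of time. This changes the first term by at most $C\widehat\Pr_w(\widehat\sigma_N\le\eta N^2)\le C_b\eta$. By the local limit theorem and Donsker's theorem, the modified term converges to $c_R\E_b\,k^D_{s-\eta}(a,W_\eta)$. Let $\eta\to0$.

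\emph{Step 2.} By the strong Markov property and the symmetry of the heat kernels,
\[
\int\chi_\eta(z)k^D_{t-\eta}(z,w)\,dz=\chi_t(w)-\E_w[\chi_{t-\sigma}(W_\sigma);\sigma<t-\eta],\qquad w\in D .
\]
As $\eta\to0$, this converges uniformly to a continuous function $\chi^D_t(w)$, which vanishes outside $D$. Since $\int_0^\infty\chi_t\,dt=2u^*/(2p+d-2)$, we have $\int_0^\infty\chi^D_t\,dt=M$. We claim that, uniformly in $x=o(N)$ and $w\in R$,
\begin{equation}\label{step2}
N^{p+d}p^N_{tN^2}(x,w)=c_RV(x)\chi^D_t(w/N)+o(\br x^p).
\end{equation}
Apply the Markov property at time $\eta N^2$ and replace $\{\sigma_N>\eta N^2\}$ by $\{\tau>\eta N^2\}$. By \eqref{fast} with $\rho=N/2$, the left-hand side changes by at most $C(\sqrt\eta+o(1))\br x^p$. Step 1 and \eqref{law} turn it into $c_RV(x)\int\chi_\eta(z)k^D_{t-\eta}(z,w/N)\,dz+o(\br x^p)$. Let $\eta\to0$.

\emph{Step 3.} Suppose that $y/N\to b\in\overline D$. We prove \eqref{llt} with a number $h_t(b)$ in place of $h_t(y/N)$. If $n(b)<1$, this is \eqref{step2} with $h_t(b)=\chi^D_t(b)/(1-n(b))$. If $b\in\overline\Gamma$, write
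\[
p^N_{tN^2}(x,y)=\widehat\E_y\bigl[p^N_{(t-\eta)N^2}(x,\widehat S_{\eta N^2});\widehat\sigma_N>\eta N^2\bigr].
\]
Replace $\widehat\sigma_N$ by the exit time from $\Pi_N$. By \eqref{step2}, and by \eqref{law} for the half-space, the resulting expression has the form \eqref{llt} with the number
\[
h_{t,\eta}(b)=\int\chi^b_\eta(z)\chi^D_{t-\eta}(z)\,dz .
\]
Here $\chi^b_\eta$ is the function $\chi_\eta$ of the half-space $\{n<1\}$ with origin at $b$. By the semigroup property, $h_{t,\eta}(b)$ decreases to a limit $h_t(b)$ as $\eta\downarrow0$. For $b\in\Gamma$, the replacement costs at most $C_b(\sqrt\eta+o(1))\br x^p\br{\delta(y)}N^{-p-d-1}$, by \eqref{fast}. This settles the case $b\in\Gamma$.

For $b\in\partial\Gamma$ the replacement gives an upper bound, so it suffices to show that $h_t(b)=0$. Let $\widetilde W$ be Brownian motion from $b$ conditioned to stay in $\{n<1\}$; thus $1-n(\widetilde W)$ is a three-dimensional Bessel process. Since $\chi^D_{t-\eta}(z)\le C\Pr_z(\sigma>t/2-\eta)$,
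\[
h_{t,\eta}(b)\le C\,\E\bigl[(1-n(\widetilde W_{t/2}))^{-1};\ \widetilde W_s\in K\text{ for }\eta\le s\le t/2\bigr].
\]
For small $r$, the ball $B((1-r)b,r/2)$ lies in $\{n<1\}$ and is centred on $\partial K$. It therefore contains a ball of radius $cr$ outside $K$. By scaling and Blumenthal's law, $\widetilde W$ is outside $K$ at arbitrarily small positive times. So the right-hand side tends to zero with $\eta$.

\emph{Step 4.} The limit in Step 3 does not depend on the sequence $y/N\to b$. A diagonal argument then shows that $h_t$ is continuous and that \eqref{llt} is uniform. To bound $h_t$, apply \eqref{llt} to a walk with bounded jumps and a fixed $x$ with $V(x)>0$, and use Lemma~\ref{Lup}. Finally, $\int_0^\infty h_t\,dt$ is continuous on $\overline D\setminus\{0\}$ and equals $M/(1-n)$ on $D$.
\end{proof}

By Lemma~\ref{Llarge}, \eqref{up1} and dominated convergence, uniformly in $x=o(N)$ and $|y|\ge\varepsilon N$,
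\begin{equation}\label{large}
\int_{\eta N^2}^\infty p^N_t(x,y)\,dt=\frac{c_Rv(\delta(y))}{N^{p+d-1}}\Bigl(V(x)h(y/N)+(O(\eta)+o(1))\br x^p\Bigr).
\end{equation}
It remains to study $G^\eta_N(x,y):=\int_0^{\eta N^2}p^N_t(x,y)\,dt$ for $\eta<1$.

\subsection{Small times: sufficiency and part (c)}
Put $\Theta=\br x^p\br{\delta(y)}N^{1-p-d}$. For (a), and for the ``if'' part of (b), it suffices to show that
\begin{equation}\label{small}
G^\eta_N(x,y)\le(C_\varepsilon\eta+o(1))\Theta .
\end{equation}
Let $\varepsilon<1$. We choose $\theta\in(0,1)$ and a closed cone $\C$ to which Lemma~\ref{Ljump}(ii) applies. In case (a) we require that
\begin{equation}\label{dir}
z+\xi\in K\ \text{ and }\ |z|\le\theta|\xi|\quad\text{imply}\quad\xi\in\C .
\end{equation}
In case (b) we require that $B(y,2\theta N)\subset\C$ for all $y$ under consideration. Fix an integer $l>(p+d+1)/(q-2)$, and put $\rho_0=\varepsilon N/(2L)$ and $\rho_{i+1}=\theta\rho_i/(2L)$ for $i<l$.

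Paths with no jump larger than $\rho_0$ contribute at most $C_\varepsilon\eta\Theta$, by \eqref{up2}. Paths with at least $l$ jumps larger than $\rho_l$ contribute at most $N^2(N^2\Pr(|X|>\rho_l))^l=o(\Theta)$. Every other path has a jump larger than $\rho_0$ and, for some $i<l$, no jump with size in $(\rho_{i+1},\rho_i]$. Decompose it at its first jump larger than $\rho_i$. For given $i$, such paths contribute at most
\begin{equation}\label{dec}
\sum_z\int_0^{N^2}p^{K_N,\rho_{i+1}}_s(x,z)\,ds\ \E\Bigl[\int_0^{N^2}p^N_t(z+X,y)\,dt;|X|>\rho_i\Bigr].
\end{equation}

If $|z|>\theta\rho_i$, then $|z-x|\ge L\rho_{i+1}$, and by \eqref{up2} the first integral is at most $C\br x^pN^{2-p-d}$. Moreover, $\sum_w\int_0^{N^2}p^N_t(w,y)\,dt\le C\br{\delta(y)}N$, by time reversal and \eqref{surv}. So these $z$ contribute at most $C\Theta N^2\Pr(|X|>\rho_i)=o(\Theta)$.

The part of \eqref{dec} with $X\in\C$ is $o(\Theta)$, by Lemma~\ref{Ljump}. In case (a) nothing is left, by \eqref{dir}.

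In case (b) we are left with $|z|\le\theta\rho_i$ and $X\notin\C$, and then $|z+X-y|\ge\theta N$. We claim that
\begin{equation}\label{dminus1}
\int_0^{N^2}p^N_t(w,y)\,dt\le C\br{\delta(y)}N^{1-d},\qquad |w-y|\ge\theta N .
\end{equation}
For paths with no jump larger than $\theta N/L$ this is \eqref{up2} for the half-space $\Pi_N$, since $\delta(w)\le N$. For every $\xi$,
\[
\sum_zp_s(w,z)p^N_t(z+\xi,y)\le C\br{\delta(y)}(1+t)^{-1/2}(1+s+t)^{-d/2};
\]
to see this, bound the factor with the longer time by its supremum and sum the other. Hence the remaining paths contribute at most
\[
C\br{\delta(y)}\Pr(|X|>\theta N/L)\int_0^{2N^2}(1+t)^{(1-d)/2}dt .
\]
The integral is of order $N$, $\log N$ or $1$ for $d=2$, $d=3$ or $d\ge4$ respectively. As $q>2$ and $\E|X|^{d-1}<\infty$, \eqref{dminus1} follows. By \eqref{m}, the last part of \eqref{dec} is at most $C\br x^pm(N)\Pr(|X|>\rho_i)\br{\delta(y)}N^{1-d}=o(\Theta)$. This proves \eqref{small}.

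For (c), let $\mathcal S$ be the set of summation; it has $O(N^{d-1})$ points. The sum of $g_+$ over a translate of $R$, within any slab $\{s<n\le s+1\}$, is bounded. So by Lemma~\ref{Ldom}, the walk started in $\mathcal S$ spends there an expected time at most $Cj$ before leaving $\Pi_N$. Stopping at the first visit to $\mathcal S$ and using \eqref{fast}, we get
\[
\sum_{y\in\mathcal S}G^\eta_N(x,y)\le Cj\,\Pr_x(T_{N/4}\le\eta N^2\wedge\tau)\le Cj\br x^pN^{-p}(\sqrt\eta+o(1)).
\]
Together with \eqref{large} this gives (c).

\subsection{Necessity}
\begin{lemma}\label{Llow}
There are $c,r_0,L_0>0$ with the following property. If $r\ge r_0$ and $w,y\in R$ satisfy $|w-y|\le r$, $\delta(w)\ge1$ and $1\le\delta(y)\le2$, then
\[
\int_0^{4r^2}p_t^{\Pi_N\cap B(y,L_0r)}(w,y)\,dt\ge c\,\delta(w)r^{-d}.
\]
\end{lemma}
\begin{proof}
Let $U=B(y-\lambda re,r)$, $z,z'\in U\cap R$ and $t\in[r^2,2r^2]$. Then $p_t(z,z')\ge cr^{-d}$ for large $r$. A path from $z$ to $z'$ that leaves $B(y-\lambda re,\lambda r)$ moves a distance $(\lambda-1)r$ in one of the two halves of $[0,t]$. Such paths contribute at most $C\lambda^{-2}r^{-d}$. We fix $\lambda$ so large that this is less than $cr^{-d}/2$.

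The walk from $w$ stays in $\Pi_N$ until time $r^2$ and is then in $U$ with probability at least $c\,\delta(w)/r$. This follows from \eqref{law} along sequences with $\delta(w)/r\to0$, and from Donsker's theorem otherwise. By \eqref{surv}, the bound survives, with a smaller $c$, if we also confine the walk to $B(y,L_0r)$ with a large $L_0\ge2\lambda$. The same holds for the reversed walk from $y$. Joining the three pieces, we find that the integrand is at least $c\,\delta(w)r^{-d-2}$ on $[3r^2,4r^2]$.
\end{proof}

Fix $x$ with $V(x)>0$. For all sufficiently large $s$,
\begin{equation}\label{occ}
\sum_z\int_0^{s^2}p_t^{K\cap B(0,s/2)}(x,z)\,dt\ge c\,m(s).
\end{equation}
Indeed, by \eqref{law} and \eqref{surv}, the walk stays in $K\cap B(0,s/2)$ until time $t$ with probability at least $ct^{-p/2}-Cs^{-p}$, for $t\ge t_0$. Integrate this over $t_0\le t\le c's^2$ with a small $c'$.

Let $\zeta\to\infty$ in a closed subcone of $K$, and let $A$ be a large constant. Choose $y\in R$ within bounded distance of $\zeta$ such that $n(y-\zeta)\ge A$. Choose $N$ with $1\le\delta(y)\le2$. For a small $\theta$, consider $\xi\in R$ with $n(\zeta-\xi)>0$ and $|\zeta-\xi|\le\theta N$. Put $s=n(y-\xi)\ge A$ and $r=2|y-\xi|\le3\theta N$.

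Consider the paths that stay in $K\cap B(0,s/2)$ for a time at most $s^2$, jump by $\xi$ to a point $w$, and then go to $y$ as in Lemma~\ref{Llow}. Here $\delta(w)\ge s/2$ and $|w-y|\le r$. If $\theta$ is small, these paths lie in $K_N$, and $\xi$ is the jump by which they first leave $B(0,N/4)$. So no path is counted twice. Their duration is at most $\eta N^2$ with $\eta=45\theta^2$. By \eqref{occ} and Lemma~\ref{Llow}, they contribute at least
\[
c\,m(s)\,s\,r^{-d}\,\Pr(X=\xi)\ge c\,\Psi(\zeta-\xi)\Pr(X=\xi),
\]
with $c$ independent of $\theta$. Summing over $\xi$ and using \eqref{far}, we get
\[
J(\zeta)\le CG^\eta_N(x,y)+o(N^{1-p-d}).
\]
If \eqref{main} holds, then \eqref{large} gives $G^\eta_N(x,y)\le(C\eta+o(1))N^{1-p-d}$. Since $N\asymp|\zeta|$ and $\theta$ is arbitrary, \eqref{J} follows. The proof of Theorem~\ref{T1} is complete.\qed

\section{Proofs of Corollary~\ref{C2} and Theorem~\ref{T3}}\label{S4}
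\begin{proof}[Proof of Corollary~\ref{C2}]
Since $p+d-1>\max(p,2)$, the tail condition implies \eqref{M}. Since $\Psi$ is bounded, it implies \eqref{J} on $\rd$.

Conversely, choose $t_k$ with $t_{k+1}\ge2t_k$ and $\varphi(t_k)\ge ct_k^{1-p-d}$. Take $R=2d\,\mathbb Z^d$, and points $\xi_k\in R$ in a closed subcone of $K$ with $t_k/2\le|\xi_k|\le t_k$. Give each of $\pm\xi_k$ the mass $c't_k^{1-p-d}$, where $c'$ is small. Distribute the remaining mass symmetrically over $0$, $\pm2de_i$ and $\pm2d(e_i\pm e_j)$ so that the covariance matrix is the identity. Then \eqref{M} holds and $\Pr(|X|>t)\le\varphi(t)$ for large $t$. But $J(\xi_k+e)\ge\Psi(e)\Pr(X=\xi_k)$, so \eqref{J} fails. By Theorem~\ref{T1}(b), so does \eqref{main}.
\end{proof}

A similar construction shows that the extra moment in Theorem~\ref{T1}(b) cannot be dropped when $2<p<d-1$. Fix $x$. Put masses $c'k^{-2}2^{-kp}$ at points $\pm\xi_k$ and $\pm\xi_k'$ of length comparable to $2^k$, chosen as follows. The point $x+\xi_k\in K$ is within bounded distance of $\partial K$, the number $n(\xi_k')$ is bounded, and $y_k=x+\xi_k+\xi_k'$ lies in a fixed closed subcone of $K$. Then \eqref{M} holds with $q=p$, and \eqref{J} holds on every closed subcone of $K$ by \eqref{far}. However, for a suitable $N=n(y_k)+O(1)$, two jumps give $G_N(x,y_k)\ge ck^{-4}N^{-2p}$. This is much larger than $N^{1-p-d}$.

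\begin{proof}[Proof of Theorem~\ref{T3}]
We start from the identity
\[
\Pr_x(S(\sigma_N)=y)=\sum_{z\in K_N}G_N(x,z)\Pr(X=y-z).
\]
Take $\C$ and $\theta$ as in \eqref{dir}, and let $\varepsilon=\theta/2$. If $|z|\le\varepsilon N$, then $y-z\in\C\setminus B(0,N/2)$. Since $g_K\le C\Psi$, Lemmas~\ref{Ldom} and \ref{Ljump}(ii) show that these $z$ contribute at most
\[
C\br x^p\|\C\setminus B(0,N/2)\|=o(\br x^pN^{1-p-d}).
\]

Put $s=n(y)-N$, and extend $h$ by zero to $\{n\le1\}\setminus\overline D$. The extension is bounded and uniformly continuous outside $B(0,\varepsilon)$. As $v(n(X)-s)\le C\br X$, Theorem~\ref{T1}(a) shows that the other $z$ contribute $c_RN^{1-p-d}$ times
\[
V(x)\,\E\Bigl[v(n(X)-s)\,h\Bigl(\frac{y-X}N\Bigr);n(X)>s,\ |y-X|>\varepsilon N\Bigr]+o(\br x^p).
\]
The event $|X|>\sqrt N$ contributes $o(1)$ to this expectation and to $\bar v(s)$. On its complement, $n(X)>s$ implies $s\le\sqrt N$. Then $(y-X)/N-y/n(y)=O(N^{-1/2})$, and the theorem follows.
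\end{proof}

\section{Three gamblers: proof of Theorem~\ref{T4}}\label{S5}
As in \cite{DW24}, we use reflections and a Taylor expansion up to order six. Denisov and Wachtel suggested that a symmetry might improve their bound. The relevant symmetry is the exchange of the two losing players.

\subsection{The functions $\phi$ and $\psi$}
Call the lines $\lambda+e^{i\pi k/6}\mathbb R$, with $\lambda\in\Lambda$ and $k\in\mathbb Z$, \emph{mirrors}. They include the bisector $\{b=c\}$ and all lines on which one of $a,b,c$ is an integer. Call a function \emph{odd} if it changes sign under the reflection in every mirror. An example is $\Im F$, where $F$ is $\Lambda$-periodic, $F(\omega z)=F(z)$ and $F(\bar z)=\overline{F(z)}$.

Since $\omega\Lambda=\overline\Lambda=\Lambda$, the Weierstrass functions commute with conjugation, $\wp''=6\wp^2$, and
\[
\sigma_\Lambda(\omega z)=\omega\sigma_\Lambda(z),\qquad \zeta_\Lambda(\omega z)=\omega^{-1}\zeta_\Lambda(z),\qquad\wp(\omega z)=\omega^{-2}\wp(z).
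\]
Thus $\arg\sigma_\Lambda$ equals $0$ on the side $\{c=0\}$ and $\pi/3$ on the side $\{b=0\}$. The side $\{a=0\}$ lies on the line $2-\omega+\omega^2\mathbb R$, and $2-\omega\in\Lambda$. Along this line the second derivative of $\arg\sigma_\Lambda$ is $-\Im(\omega^4\wp)=0$, so $\arg\sigma_\Lambda=\pi c/3$ on that side. Therefore $\phi$ is the bounded harmonic function equal to $a$ on $\{c=0\}$ and to $0$ on the other two sides. That is, $\phi$ is the Brownian probability.

The quasi-periods of $\zeta_\Lambda$ are proportional to $\bar\lambda$, by the rotational symmetry. Legendre's relation then shows that
\[
Z(z)=\bar z-\frac{\mathcal A}{\pi}\zeta_\Lambda(z),\qquad \mathcal A=\frac{3\sqrt3}2,
\]
is $\Lambda$-periodic; here $\mathcal A$ is the covolume of $\Lambda$. It follows that $\psi$ is odd, and in particular it vanishes on the sides of $\mathcal T$. The function $\zeta_\Lambda\wp\wp'+2\wp^3$ is a Laurent series in $z^6$ whose pole at $0$ cancels. Hence $\nabla^j\psi=O(|z|^{-4-j})$ near $\overline{\mathcal T}$. Since $12\wp\wp'=\wp'''$,
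\begin{equation}\label{lap}
\Delta\psi=-\frac1{60\pi}\Im\wp^{(4)},\qquad\Delta^2\psi=0 .
\end{equation}
In particular, $\psi\not\equiv0$.

\subsection{The remainder}
We may assume that $N$ is large. Put $\mathcal Dg(z)=\frac16\sum_{k=0}^5g(z+\omega^k/N)-g(z)$. As a function of $z$, the probability $P_{A,B,C}$ is annihilated by $\mathcal D$ at interior lattice points, and it has the same boundary values as $\phi$. The vertices are not neighbours of interior points and play no role. So $\mathcal R=P_{A,B,C}-\phi-N^{-4}\psi$ vanishes on the sides, and
\[
\mathcal D\mathcal R=-E,\qquad E:=\mathcal D(\phi+N^{-4}\psi).
\]
The first player wins with probability $a$, so $P_{A,B,C}+P_{A,C,B}=a$. Similarly, $\phi(z)+\phi(\omega\bar z)=a$. Hence $\mathcal R$ changes sign under the reflection in the bisector.

Up to an affine function, $\phi=\Im f$ with $f''=3\wp/\pi$. By Taylor's formula,
\[
\mathcal D\phi=\frac3\pi\sum_{j\ge1}\frac{\Im\wp^{(6j-2)}}{(6j)!\,N^{6j}},\qquad
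\mathcal D\psi=\frac{\Delta\psi}{4N^2}+\frac{\Delta^2\psi}{64N^4}+O(N^{-6}|z|^{-10}),
\]
and both expansions may be differentiated. By \eqref{lap}, the terms of order $N^{-6}$ in $E$ cancel. So $E$ is odd, and near $\overline{\mathcal T}$
\begin{equation}\label{E}
\nabla^jE=O(N^{-10}|z|^{-10-j}),\qquad |z|\ge2/N,\ j\le3 .
\end{equation}

Write $Nz=re^{i\theta}$, and let $\mathcal T'=\mathcal T\cap\{0<\theta<\pi/6\}$. Since $E$ vanishes for $\theta=0$ and $\theta=\pi/6$, \eqref{E} gives $E=O(r^{-10}\sin6\theta)$ in $\mathcal T'$. Consider
\[
U=(r^{-6}-r^{-7})\sin6\theta .
\]
In the variable $Nz$ its Laplacian is $-13r^{-9}\sin6\theta$. The Taylor remainder of $\mathcal DU$ vanishes on the same two rays, and so is $O(r^{-10}\sin6\theta)$. Therefore $\mathcal DU\le-r^{-9}\sin6\theta$ in $\mathcal T'$ for $r\ge r_0$.

At the finitely many lattice points of $\mathcal T'$ with $r<r_0$ we have $U>0$ and $\mathcal R=O(1)$. Hence, for a large $\lambda$ independent of $N$, each of the functions $F=\lambda U\pm\mathcal R$ is non-negative at these points and on $\partial\mathcal T'$. At the other lattice points of $\mathcal T'$ it satisfies $\mathcal DF<0$. Suppose that $F$ has a negative minimum over $\overline{\mathcal T'}$ at $z$. Every neighbour of $z$ either lies in $\overline{\mathcal T'}$ or is the mirror image of $z$ in the bisector, where $F$ equals $-F(z)>0$. This contradicts $\mathcal DF(z)<0$. Thus, in the whole triangle,
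\begin{equation}\label{R1}
\mathcal R=O(r^{-6}|\sin6\theta|)=O\bigl(BC(B+C)^{-8}\bigr).
\end{equation}
This is \eqref{exp} for $A\ge N/2$.

In the trapezium $A\le\lceil N/2\rceil$ we use
\[
\Phi=\sin\pi a\,\sin\pi b\,\sin\pi c=\tfrac14(\sin2\pi a+\sin2\pi b+\sin2\pi c).
\]
It satisfies $\mathcal D\Phi=-\frac23(1-\cos\frac{2\pi}N)\Phi\le-N^{-2}\Phi$, and $\Phi\asymp abc(a+b)(a+c)$ in the trapezium. The function $E$ vanishes on every line on which a factor of $\Phi$ vanishes, and exactly three such lines pass through each of the points $1$ and $\omega$. So \eqref{E} gives $E=O(N^{-10}\Phi)$. On the line $A=\lceil N/2\rceil$ we have $\mathcal R=O(N^{-6}\Phi)$, by \eqref{R1}. The maximum principle now yields $\mathcal R=O(N^{-6}\Phi)$ in the trapezium. This completes the proof of \eqref{exp}. Since $N^{-4}\psi=O((B+C)^{-4})$, the bound on $P_{A,B,C}-\phi$ follows.

\subsection{Expansion at the vertex $\omega$}
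The rotation by $\omega^2$ fixes $\omega$ modulo $\Lambda$, so $\wp(\omega)=Z(\omega)=0$. The lattice $\mathbb Z[\omega]$ has the classical invariant $g_3=\Gamma(1/3)^{18}/(2\pi)^6$, see \cite[\S23.5(v)]{DLMF}, and $\Lambda=i\sqrt3\,\mathbb Z[\omega]$. As $\wp$ decreases on $(0,3/2)$, the equation $\wp'^2=4\wp^3-g_3(\Lambda)$ gives
\[
\kappa:=\wp'(\omega)=-\wp'(1)=\frac{\Gamma(1/3)^9}{3\sqrt3\,(2\pi)^3},\qquad\text{so that}\quad c_0=\frac{\mathcal A\kappa}{2\pi}.
\]
Put $w=z-\omega=-\omega(a+b\omega)$; then $\Im w^3=\mathcal A\,ab(a+b)$. From $\wp''=6\wp^2$ we get
\[
\wp=\kappa w+\tfrac12\kappa^2w^4+O(|w|^7),\qquad Z=\bar w+\frac{\mathcal A\kappa}{2\pi}w^2+O(|w|^5).
\]
Recalling that $\phi$ vanishes on both sides through $\omega$, we obtain
\[
\phi=\frac{\kappa}{2\pi}\Im w^3+\frac{\kappa^2}{20\pi}\Im w^6+O(|w|^9),\qquad
\psi=\frac{3\mathcal A\kappa^3}{40\pi^2}\Im w^3+O(|w|^5).
\]
For $A=B=1$ the number $w^6$ is real, $\Im w^3=2\mathcal AN^{-3}$, and the remainder in \eqref{exp} is $O(N^{-9})$. Since $3\mathcal A^2\kappa^3/(20\pi^2)=4\pi c_0^3/(5\sqrt3)$, we arrive at \eqref{one}.\qed

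\end{document}
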